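\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Wavelet Multipliers and the Equivalence of Wavelet Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the unitary operators which send every orthonormal wavelet to an orthonormal wavelet, for arbitrary real expansive dilations. On the Fourier side, each is a unimodular multiplier composed with a measure preserving map which intertwines the dilations and permutes the cosets of the lattice. In particular, the wandering vector multipliers of a wavelet system, in the sense of Han and Larson, form a group. We then study the maps which occur. For integer dilations there are uncountably many, and two such dilations, in possibly different dimensions, have unitarily equivalent sets of wavelets if and only if their determinants have the same modulus. For a dilation with no invariant subgroup of the lattice, only linear maps occur.
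\end{abstract}
\maketitle

\section{Introduction}

Orthonormal wavelets are hard to construct, and an operator which turns every wavelet into another one is therefore a useful tool. Reflection is such an operator, as are certain Fourier multipliers. The latter were characterized in the dyadic case by the Wutam Consortium \cite{Wu}, who used them to prove that the MRA wavelets form a connected set. This paper is concerned with finding all such operators.

A real $d\times d$ matrix $A$ is \emph{expansive} if its spectrum lies outside the closed unit disc. We denote by $\W(A)$ the set of \emph{wavelets} for $A$, i.e.\ of all $\psi\in L^2(\R^d)$ for which
\[ \{|\det A|^{j/2}\psi(A^jx-k): j\in\Z,\ k\in\Z^d\} \]
is an orthonormal basis. These are the complete wandering vectors of a unitary system \cite{DL}, and they exist for every expansive $A$ \cite{DLS}. A \emph{wavelet multiplier} is a unitary operator $U$ on $L^2(\R^d)$ such that $U\W(A)\subset\W(A)$.

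Han and Larson \cite{HL01} studied such multipliers for general unitary systems. The two basic problems are to describe them and to decide whether they form a group; the definition only makes them a semigroup. Han and Larson described the multipliers of abelian and of ICC unitary groups, and Ji and Saito \cite{JS} proved that the multipliers of any unitary group form a group. The wavelet system is not a group. For this system, partial results are given in \cite{HL01}, and Rzeszotnik and Zhang \cite{RZ} characterized the multipliers within a special class of unitary operators. To our knowledge both problems have remained open, even for $A=2$.

Our purpose is to solve both problems for all expansive matrices. We allow the dilation and the dimension to change, so let $A_i$ be an expansive $d_i\times d_i$ matrix and let $B_i$ be its transpose, for $i=1,2$. A \emph{lattice conjugacy} from $B_2$ to $B_1$ is a measure preserving Borel bijection $\tau$ from a conull subset of $\R^{d_2}$ onto a conull subset of $\R^{d_1}$, each invariant under $B_i^{\pm1}$ and $\Z^{d_i}$, such that
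\[ \tau(B_2\xi)=B_1\tau(\xi),\qquad \tau(\xi+\Z^{d_2})=\tau(\xi)+\Z^{d_1}. \]
No continuity is assumed. The lattice conjugacies from $B$ to itself, modulo null sets, form a group $\mathcal G(B)$. A \emph{phase} for $B$ is a measurable function $\nu$ of modulus one such that
\begin{equation}\label{E:phase}
\nu(B^j\xi)\overline{\nu(B^j(\xi+k))}=\nu(\xi)\overline{\nu(\xi+k)}\quad a.e.
\end{equation}
whenever $j\in\Z$ and both $k$ and $B^jk$ belong to $\Z^d$. If $B$ has integer entries, this is the familiar condition that $\nu(B\xi)/\nu(\xi)$ be $\Z^d$-periodic. The following result is proven in section 3, after the main work has been done in section 2.

\begin{theorem}\label{T:main}
For a unitary operator $U:L^2(\R^{d_1})\to L^2(\R^{d_2})$ the following are equivalent:
\begin{enumerate}
\item $U\W(A_1)\subset\W(A_2)$;
\item $U\W(A_1)=\W(A_2)$;
\item there are a lattice conjugacy $\tau$ from $B_2$ to $B_1$ and a phase $\nu$ for $B_2$ such that
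\[ \widehat{Uf}(\xi)=\nu(\xi)\hat f(\tau(\xi)),\qquad f\in L^2(\R^{d_1}). \]
\end{enumerate}
The pair $(\nu,\tau)$ is unique modulo null sets. In particular, the wavelet multipliers for an expansive matrix with transpose $B$ form a group, which is the semidirect product of the group of phases and $\mathcal G(B)$.
\end{theorem}

In section 4 we ask when two dilations have the same wavelet theory. Ionascu, Larson, and Pearcy \cite{ILP} considered unitary operators which carry one system of dilations and translations onto the other. They showed that such an operator exists only if the matrices are conjugate in $GL_d(\Z)$. Dai, Huang, and Li \cite{DH,DHL} found correspondences, across dimensions, between scaling functions with finite two scale relations for integer matrices of determinant $\pm2$. Let us call $A_1$ and $A_2$ \emph{wavelet equivalent} if some unitary operator carries $\W(A_1)$ onto $\W(A_2)$. For integer matrices this relation forgets everything but the determinant, including the dimension.

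\begin{theorem}\label{T:integer}
Suppose that $A_1$ has integer entries. Then:
\begin{enumerate}
\item $A_1$ and $A_2$ are wavelet equivalent if and only if $A_2$ has integer entries and $|\det A_1|=|\det A_2|$;
\item the group $\mathcal G(B_1)$ is uncountable.
\end{enumerate}
\end{theorem}

Thus Fourier multipliers and reflection account for only a small part of the dyadic wavelet multipliers. Away from the integer case we find the opposite behavior.

\begin{theorem}\label{T:rigid}
Suppose that $\{0\}$ is the only subgroup $\Lambda$ of $\Z^{d_1}$ with $B_1\Lambda\subset\Lambda$. If $\tau$ is a lattice conjugacy from $B_2$ to $B_1$, then $d_1=d_2$ and $\tau(\xi)=C\xi$ a.e.\ for some $C\in GL_{d_1}(\Z)$ with $CB_2=B_1C$.
\end{theorem}

On the line, Theorems \ref{T:integer} and \ref{T:rigid} together cover every dilation. In higher dimensions there are matrices to which neither applies. Theorem \ref{T:main} holds for these as well, but we do not determine their lattice conjugacies.

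We fix some conventions. Sets are Borel, $|S|$ is Lebesgue measure, and $M_h$ is multiplication by $h$, with $M_S=M_{\chi_S}$. From now on we work entirely on the Fourier side. Thus, with $b=|\det B|$, we put
\[ Df=b^{1/2}f(B\,\cdot),\qquad e_k(\xi)=e^{2\pi i\langle k,\xi\rangle},\qquad X(f)=\{D^j(e_kf):j\in\Z,\ k\in\Z^d\}, \]
and $\W$ denotes the set of $f$ for which $X(f)$ is an orthonormal basis. The index $i=1,2$ is dropped when the space is clear. On $\R^d$ we use a Euclidean norm for which $\|B^{-1}v\|\le\rho\|v\|$ with some $\rho<1$. Periodic always means $\Z^d$-periodic, and $Q=[-\frac12,\frac12)^d$.

\section{Strongly Disjoint Pieces of a Wavelet}

We begin with two known results. For $\alpha\in\Z^d$ let $J(\alpha)=\{j\in\Z:B^j\alpha\in\Z^d\}$, and define
\[ t_\alpha(f,g)(\xi)=\sum_{j\in J(\alpha)}f(B^j\xi)\overline{g(B^j(\xi+\alpha))}. \]
If $\alpha\ne0$, then $J(\alpha)$ is bounded below and the series converges in $L^1$. By a theorem of Chui, Czaja, Maggioni, and Weiss \cite{CCMW}, valid for every real expansive matrix, the systems $X(f_1),\dots,X(f_L)$ together form a Parseval frame if and only if
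\begin{equation}\label{E:CCMW}
\sum_{l=1}^L t_\alpha(f_l,f_l)=\delta_{\alpha,0}\quad a.e.,\qquad\alpha\in\Z^d.
\end{equation}
(The equations for $\alpha\in B^j\Z^d$ which appear there are dilates of these.) Moreover, $f\in\W$ if and only if $X(f)$ is a Parseval frame and $\|f\|=1$.

A \emph{wavelet set} is a set $E$ whose translates by $\Z^d$ partition $\R^d$ and whose dilates $B^jE$ partition $\R^d$, modulo null sets. Then $|E|=1$, and every $f$ with $|f|=\chi_E$ belongs to $\W$. The second result is the congruence theorem of Dai, Larson, and Speegle \cite{DLS}. Suppose that $P$ and $Y$ are bounded sets, that $P$ contains a neighborhood of $0$, and that $Y$ has nonempty interior and is bounded away from $0$. Then some set is both $\Z^d$-translation congruent to $P$ and $B$-dilation congruent to $Y$.

For $S\subset\R^d$ write
\[ [S]_T=S+\Z^d,\qquad [S]_D=\bigcup_{j\in\Z}B^jS. \]
Two sets $S,S'$ are \emph{unrelated} if $S'$ meets neither $[S]_T$ nor $[S]_D$, and we use the same word for points. The group generated by $B$ and the integer translations is countable, and each of its elements other than the identity fixes at most one point. Let $\Omega$ be the complement of these fixed points. The group acts freely on $\Omega$. Hence, for $x\in\Omega$, $k\ne0$, and $j\ne0$, the points $x$ and $x+k$ lie in different dilation orbits, $x$ and $B^jx$ lie in different cosets of $\Z^d$, and $x+k$ and $B^jx$ are unrelated.

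A \emph{partial tile} is a bounded set $F$ such that its translates are pairwise disjoint, its dilates are pairwise disjoint, $\overline F\cap\Z^d=\emptyset$, and $[F]_D$ misses some open ball. Both $\Z^d$ and the powers of $B$ act properly and freely on $\R^d\setminus\{0\}$, in the first case after adjoining $0$. Therefore, given finitely many pairwise unrelated points of $\Omega$, the union of sufficiently small neighborhoods of them is a partial tile.

\begin{lemma}\label{L:extend}
Every partial tile is contained in a wavelet set.
\end{lemma}
\begin{proof}
Let $F$ be a partial tile and let $V$ be the unit ball. The dilates of $V\setminus B^{-1}V$ partition $\R^d\setminus\{0\}$, and their interiors have dense union. So the congruence theorem applies to $P=Q\setminus[F]_T$ and $Y=(V\setminus B^{-1}V)\setminus[F]_D$. The union of $F$ with the resulting set is a wavelet set.
\end{proof}

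\begin{lemma}\label{L:local}
Let $N$ be a bounded operator on $L^2(\R^d)$. Suppose that any $x\in S\cap\Omega$ and $x'\in S'\cap\Omega$ have neighborhoods $O$ and $O'$ with $M_{O'}NM_O=0$. Then $M_{S'}NM_S=0$.
\end{lemma}
\begin{proof}
By inner regularity we may assume that $S$ and $S'$ are compact subsets of $\Omega$. The rectangles $O\times O'$ cover $S\times S'$, and this cover has a Lebesgue number. Partition $S$ and $S'$ into finitely many sufficiently small pieces. The product of any two pieces then lies in one of the rectangles.
\end{proof}

For the rest of this section, $U:L^2(\R^{d_1})\to L^2(\R^{d_2})$ is a unitary operator with $U\W_1\subset\W_2$. If $X(u)$ is a Bessel sequence in $L^2(\R^{d_2})$, its analysis operator is
\[ \Theta_u:L^2(\R^{d_2})\to l^2(\Z\times\Z^{d_2}):h\mapsto(\langle h,D^j(e_ku)\rangle)_{j,k}. \]
It is unitary precisely when $u\in\W_2$. Following Han and Larson \cite{HL00}, two Bessel sequences are \emph{strongly disjoint} if their analysis operators have orthogonal ranges. We shall cut a wavelet set into pieces and compare the ranges which belong to the images of the pieces.

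\begin{lemma}\label{L:split}
Let $F$ and $F'$ be disjoint subsets of a wavelet set $E$, and let $|f|=\chi_F$ and $|g|=\chi_{F'}$. Then $X(Uf)$ and $X(Ug)$ are Bessel sequences, and
\begin{equation}\label{E:cross}
\Theta_{Uf}^*\Theta_{Ug}=0,\qquad\Theta_{Uf}\Theta_{Ug}^*=0.
\end{equation}
If $F\cup F'=E$, then also
\begin{equation}\label{E:sum}
\Theta_{Uf}^*\Theta_{Uf}+\Theta_{Ug}^*\Theta_{Ug}=I,\qquad\Theta_{Uf}\Theta_{Uf}^*+\Theta_{Ug}\Theta_{Ug}^*=I.
\end{equation}
\end{lemma}
\begin{proof}
First suppose $F\cup F'=E$. For $|z|=1$ we have $Uf+zUg\in\W_2$. Taking $z=\pm1$ shows that both sequences are Bessel. Then $\Theta_{Uf}+\bar z\Theta_{Ug}$ is unitary for every such $z$, and comparing coefficients of $z$ gives \eqref{E:cross} and \eqref{E:sum}. In general, let $R=E\setminus(F\cup F')$. Apply the first case to the pairs $(f,\chi_R+g)$ and $(f,\chi_R-g)$, and subtract.
\end{proof}

By \eqref{E:sum}, the Gram operator $G_F=\Theta_{Uf}\Theta_{Uf}^*$ depends only on $F$, not on the choice of $f$. Its range has the same closure as the range of $\Theta_{Uf}$. The next lemma shows that it does not change when $F$ is translated. The proof exploits the fact that a small neighborhood of the origin meets every dilation orbit; compare the limits of wavelets studied by Garrig\'os and Speegle \cite{GS}.

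\begin{lemma}\label{L:gram}
Let $x\in\Omega_1$ and $k\in\Z^{d_1}$. If $O$ is a sufficiently small ball about $x$, then $G_O=G_{O+k}$.
\end{lemma}
\begin{proof}
Take $O$ so small that $O$ and $O+k$ are partial tiles and $[O\cup(O+k)]_D$ misses an open ball. Choose an open ball $P$ with pairwise disjoint dilates, disjoint from $[O\cup(O+k)]_D$, and so small that $[O\cup(O+k)\cup P]_D$ still misses an open ball. Some dilate of $P$ contains a translate $Q'$ of $Q$. Let $V_\varepsilon$ be the ball of radius $\varepsilon$ about $0$, and put
\[ R_\varepsilon=Q'\setminus[O\cup V_\varepsilon]_T. \]
Both $O\cup R_\varepsilon$ and $(O+k)\cup R_\varepsilon$ are partial tiles of measure at least $1-|V_\varepsilon|$. By Lemma \ref{L:extend} they lie in wavelet sets, which we write as disjoint unions $O\cup R$ and $(O+k)\cup R'$. Then $|R\,\triangle\,R'|\le2|V_\varepsilon|$, and \eqref{E:sum} gives
\[ G_O-G_{O+k}=G_{R'}-G_R. \]
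The matrix entries of $G_R$ are the inner products $\langle D^j(e_lU\chi_R),D^{j'}(e_{l'}U\chi_R)\rangle$. Since $\chi_R$ and $\chi_{R'}$ have norm at most one, each entry of $G_{R'}-G_R$ has modulus at most $2\|\chi_R-\chi_{R'}\|$. Now let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{L:talpha}
Let $x,x'\in\Omega_1$ lie in different cosets of $\Z^{d_1}$. They have neighborhoods $O,O'$ such that
\[ t_\alpha(Uf,Ug)=0\quad a.e. \]
whenever $|f|=\chi_O$, $|g|=\chi_{O'}$, and $\alpha\in\Z^{d_2}\setminus\{0\}$.
\end{lemma}
\begin{proof}
Let $O$ and $O'$ be small balls about $x$ and $x'$, and put $u=Uf$, $v=Ug$. We first show that $X(u)$ and $X(v)$ are strongly disjoint. If $x$ and $x'$ are unrelated, this follows from Lemmas \ref{L:extend} and \ref{L:split}. Otherwise $x'=B^jx$ with $j\ne0$. Fix $k\ne0$. The points $x+k$ and $x'$ are unrelated, so the range of $\Theta_v$ is orthogonal to the range of $G_{O+k}$. By Lemma \ref{L:gram} it is orthogonal to the range of $G_O$, and hence to that of $\Theta_u$.

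Next, complete $O$ and $O'$ separately to wavelet sets, by adjoining sets $R$ and $R'$. For $|z|=1$, strong disjointness gives
\[ \Theta_{u+zv}^*\Theta_{u+zv}=\Theta_u^*\Theta_u+\Theta_v^*\Theta_v. \]
By \eqref{E:sum}, the three functions $u+zv$, $U\chi_R$, and $U\chi_{R'}$ generate a tight frame with bound $2$. By \eqref{E:CCMW}, the function $t_\alpha(u+zv,u+zv)$ does not depend on $z$. Therefore $t_\alpha(u,v)=0$. (For this description of strong disjointness, see also Weber \cite{We}.)
\end{proof}

Up to this point we have used only that $U$ is bounded. We now use that it is unitary.

\begin{lemma}\label{L:periodic}
If $S\subset\R^{d_1}$ is periodic, then $UM_SU^*=M_{\tilde S}$ for a periodic set $\tilde S\subset\R^{d_2}$.
\end{lemma}
\begin{proof}
Fix $\alpha\in\Z^{d_2}\setminus\{0\}$. Let $K\subset\R^{d_2}$ be a ball such that the dilates of $K$ are pairwise disjoint, and so are the dilates of $K+\alpha$. With $L_\gamma u=u(\cdot-\gamma)$, define
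\[ Z=\sum_{j\in J(\alpha)}b^{-j}L_{B^j\alpha}M_{B^jK}. \]
The series converges in norm, and a change of variables shows that
\[ \langle Zu,v\rangle=\int_Kt_\alpha(u,v)\,d\xi. \]
The functions with $|f|=\chi_O$ span a dense subspace of $L^2(O)$. So Lemmas \ref{L:talpha} and \ref{L:local} give
\[ M_{S^c}U^*ZUM_S=0=M_SU^*ZUM_{S^c}. \]
Thus the projection $\Pi=UM_SU^*$ commutes with $Z$, and therefore with
\[ Z^*Z=\sum_{j\in J(\alpha)}b^{-2j}M_{B^jK}. \]
The spectral projection of $Z^*Z$ for the eigenvalue $1$ is $M_K$, and $ZM_K=L_\alpha M_K$. Hence $\Pi$ commutes with $M_K$ and with $L_\alpha M_K$.

Every sufficiently small ball about a point other than $0$ and $-\alpha$ can serve as $K$. The first relation therefore shows that $\Pi$ is a multiplication operator $M_{\tilde S}$. The second shows that $\tilde S+\alpha=\tilde S$ modulo null sets.
\end{proof}

We turn to the dilation invariant sets. For $F\subset\R^{d_1}$, let $\M(F)$ be the closed linear span of all the systems $X(Uf)$ with $f\in L^2(F)$. This subspace contains $UL^2(F)$ and reduces $D$.

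\begin{lemma}\label{L:spans}
The following hold:
\begin{enumerate}
\item if $F$ and $F'$ are unrelated modulo null sets, then $\M(F)\perp\M(F')$;
\item $\M(F)\subset UL^2([F]_T\cup[F]_D)$;
\item if $S$ is periodic and not conull, then $UL^2(S)$ contains no nonzero subspace which reduces $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
For item 1, apply Lemma \ref{L:local} to the operators $U^*M_{e_l}^*D^jM_{e_k}U$. Its hypothesis is supplied by Lemma \ref{L:extend} and the second identity in \eqref{E:cross}. For item 2, let $F'$ be the complement of $[F]_T\cup[F]_D$. By item 1, $\M(F)$ is orthogonal to $UL^2(F')$, and $U$ is onto.

For item 3, Lemma \ref{L:periodic} gives $UL^2(S)=L^2(\tilde S)$, where the complement $Y$ of $\tilde S$ is periodic and has positive measure. Let $u$ belong to a subspace of $L^2(\tilde S)$ which reduces $D$. Then $u$ vanishes a.e.\ on every $B^{-j}Y$. This set fills the proportion $c=|Y\cap Q|>0$ of each cell $B^{-j}(Q+k)$, and the diameter of the cells tends to $0$ as $j\to\infty$. So the zero set of $u$ fills at least the proportion $c$ of every ball. By the Lebesgue density theorem, $u=0$.
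\end{proof}

\begin{lemma}\label{L:dilation}
If $S\subset\R^{d_1}$ and $B_1S=S$, then $UM_SU^*=M_{\tilde S}$ for a set $\tilde S\subset\R^{d_2}$ with $B_2\tilde S=\tilde S$.
\end{lemma}
\begin{proof}
Let $x\in\Omega_1$. We claim that
\begin{equation}\label{E:claim}
\M(O)\subset UL^2([O]_D)
\end{equation}
for every sufficiently small ball $O$ about $x$. Fix distinct nonzero $k_1,k_2\in\Z^{d_1}$, and put
\[ O_1=O+k_1,\qquad O_2=O+k_2,\qquad O_3=BO. \]
For small $O$, the sets $O_1\cup O_3$ and $O_2\cup O_3$ are partial tiles, the set $[O]_T$ is not conull, and
\[ [O_1]_D\cap[O_2]_D=\emptyset,\qquad[O]_T\cap[O_3]_T=\emptyset. \]
For $i=1,2$, choose a wavelet set which is a disjoint union $O_i\cup O_3\cup R_i$. The image of its characteristic function is a wavelet, so Lemma \ref{L:spans}(1) gives
\[ L^2(\R^{d_2})=\M(O_i)\oplus\M(O_3)\oplus\M(R_i). \]
Since $[O]_T=[O_i]_T$ and $[O]_D=[O_3]_D$, the sets $O$ and $R_i$ are unrelated modulo null sets. Hence $\M(O)\subset\M(O_i)\oplus\M(O_3)$ for both values of $i$. Consequently, the component of any $u\in\M(O)$ orthogonal to $\M(O_3)$ lies in $\M(O_1)\cap\M(O_2)$.

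This intersection reduces $D$, and by Lemma \ref{L:spans}(2) it is contained in $UL^2([O]_T)$. By Lemma \ref{L:spans}(3) it is zero. Therefore $\M(O)\subset\M(O_3)$. Applying Lemma \ref{L:spans}(2) to both $O$ and $O_3$, we obtain
\[ \M(O)\subset UL^2([O]_T\cup[O]_D)\cap UL^2([O_3]_T\cup[O]_D)=UL^2([O]_D), \]
which is \eqref{E:claim}.

Now let $x\in S\cap\Omega_1$ and $x'\in\Omega_1\setminus S$. If $O$ is a small ball about $x$, then $[O]_D$ misses a neighborhood of $x'$. By \eqref{E:claim} and Lemma \ref{L:local}, the subspace $UL^2(S)$ is invariant under every $D^jM_{e_k}$. Thus $UM_SU^*$ commutes with $D$ and with all the operators $D^jM_{e_k}D^{-j}$. The latter are multiplications by exponentials whose frequencies are dense in $\R^{d_2}$, so they generate the maximal abelian algebra $L^\infty(\R^{d_2})$. Hence $UM_SU^*=M_{\tilde S}$, and commutation with $D$ makes $\tilde S$ dilation invariant modulo a null set.
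\end{proof}

\section{Wavelet Multipliers}

The proof of Theorem \ref{T:main} has three parts. We first check that the operators in item 3 preserve wavelets.

\begin{lemma}\label{L:suff}
Let $\tau$ be a lattice conjugacy from $B_2$ to $B_1$, let $\nu$ be a phase for $B_2$, and let $Uf=\nu\cdot(f\circ\tau)$. Then $U$ is unitary, and $X(Uf)$ is a Parseval frame if and only if $X(f)$ is. In particular, $U\W_1=\W_2$.
\end{lemma}
\begin{proof}
Clearly $U$ is unitary. Fix $\xi$ in the domain of $\tau$. The formula $\beta=\tau(\xi+\alpha)-\tau(\xi)$ defines a bijection $\alpha\mapsto\beta$ from $\Z^{d_2}$ onto $\Z^{d_1}$ which sends $0$ to $0$. The points $B_2^j\xi$ and $B_2^j(\xi+\alpha)$ lie in the same coset if and only if their images $B_1^j\tau(\xi)$ and $B_1^j(\tau(\xi)+\beta)$ do. Hence $J(\alpha)=J(\beta)$. By \eqref{E:phase}, for almost every $\xi$,
\[ t_\alpha(Uf,Uf)(\xi)=\nu(\xi)\overline{\nu(\xi+\alpha)}\;t_\beta(f,f)(\tau(\xi)). \]
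The lemma now follows from \eqref{E:CCMW}.
\end{proof}

Next we identify the multiplication operators which preserve wavelets. In the dyadic case this is the result of \cite{Wu}. The test function below is an interpolated wavelet of the kind introduced by Dai and Larson \cite{DL}; see also \cite{BS}.

\begin{lemma}\label{L:phase}
If $|\nu|=1$ and $M_\nu\W\subset\W$, then $\nu$ is a phase.
\end{lemma}
\begin{proof}
Suppose that $j\ne0$, $k\ne0$, and $k,B^jk\in\Z^d$. Let $x\in\Omega$. The points $x$ and $B^j(x+k)$ are unrelated. So for a small ball $O$ about $x$ there is a wavelet set which is a disjoint union $O\cup B^j(O+k)\cup R$. Define
\[ \psi=\chi_R+\frac1{\sqrt2}\left(\chi_O+\chi_{O+k}+\chi_{B^jO}-\chi_{B^j(O+k)}\right). \]
Almost every dilation orbit meets the support of $\psi$ in a single point of $R$, in a pair $\{\xi,B^j\xi\}$, or in a pair $\{\xi+k,B^j(\xi+k)\}$, with $\xi\in O$. Hence $t_0(\psi,\psi)=1$.

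Apart from a null set, the only pairs of distinct points of the support which share a coset are $\{\xi,\xi+k\}$ and $\{B^j\xi,B^j(\xi+k)\}$, with $\xi\in O$. So for $\alpha\ne0$, the sum defining $t_\alpha(\psi,\psi)$ has either no nonzero terms or exactly two, equal to $\frac12$ and $-\frac12$. Since $\|\psi\|^2=|R|+|O|+b^j|O|=1$, we have $\psi\in\W$.

By hypothesis $\nu\psi\in\W$. Thus, for almost every $\xi\in O$,
\[ 0=2\,t_k(\nu\psi,\nu\psi)(\xi)=\nu(\xi)\overline{\nu(\xi+k)}-\nu(B^j\xi)\overline{\nu(B^j(\xi+k))}. \]
Countably many of the balls $O$ cover $\Omega$, and \eqref{E:phase} follows.
\end{proof}

\begin{proof}[\bf{PROOF of Theorem 1.}]
Item 3 implies item 2 by Lemma \ref{L:suff}, and item 2 implies item 1. Assume item 1.

Two distinct points of $\Omega_1$ cannot share both a coset and a dilation orbit. Hence the countably many sets $[O]_T$ and $[O]_D$, where $O$ runs through the balls with rational center and radius, separate the points of $\Omega_1$. They therefore generate its Borel $\sigma$-algebra. By Lemmas \ref{L:periodic} and \ref{L:dilation},
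\[ UL^\infty(\R^{d_1})U^*\subset L^\infty(\R^{d_2}). \]
The left side is maximal abelian, so equality holds. By von Neumann's point realization theorem, this isomorphism is $h\mapsto h\circ\tau$ for a nonsingular Borel bijection $\tau$ between conull sets, unique modulo null sets. The normalized composition operator of $\tau$ implements the same isomorphism, so it differs from $U$ by a multiplication operator. Thus
\[ Uf=\nu\cdot(f\circ\tau) \]
for a unique measurable function $\nu$, which is nonzero a.e. Lemmas \ref{L:periodic} and \ref{L:dilation}, applied to the sets $[O]_T$ and $[O]_D$, also show that off a null set $\tau$ maps cosets into cosets and dilation orbits into dilation orbits.

By Lemma \ref{L:extend}, there are wavelet sets $E_1,E_2,\dots$ which cover $\Omega_1$. Each $U\chi_{E_n}$ is a wavelet. Its modulations are orthonormal and it satisfies \eqref{E:CCMW} with $\alpha=0$, so almost everywhere
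\begin{align*}
\sum_{k\in\Z^{d_2}}|\nu(\xi+k)|^2\chi_{E_n}(\tau(\xi+k))&=1,\\
\sum_{j\in\Z}|\nu(B_2^j\xi)|^2\chi_{E_n}(\tau(B_2^j\xi))&=1.
\end{align*}
Discard a null set which is invariant under $B_2^{\pm1}$ and $\Z^{d_2}$. We may then assume that these identities hold for all $n$ and all remaining $\xi$, that $\tau(\xi)\in\Omega_1$, and that the coset and the orbit of $\tau(\xi)$ each meet every $E_n$ exactly once.

Since $\tau$ is injective, each of the two sums has exactly one nonzero term. Choosing $n$ with $\tau(\xi)\in E_n$ gives $|\nu(\xi)|=1$. As $U$ is unitary, $\tau$ preserves measure. Any point $\eta$ of the coset of $\tau(\xi)$ lies in some $E_n$, and it is the only point of that coset in $E_n$. By the first identity, $\eta=\tau(\xi+k)$ for some $k$. Thus $\tau$ maps cosets onto cosets. In the same way, the second identity shows that it maps orbits onto orbits.

Write $\tau(B_2\xi)=B_1^{n(\xi)}\tau(\xi)$. If $n(\xi)=n$ on a set $S$ of finite positive measure, then
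\[ b_2|S|=|\tau(B_2S)|=|B_1^n\tau(S)|=b_1^n|S|. \]
Since $b_1,b_2>1$, the function $n(\xi)$ is a.e.\ equal to one positive integer. That integer is $1$, because orbits are mapped onto orbits. After one more invariant null set is discarded, $\tau$ is a lattice conjugacy.

By Lemma \ref{L:suff}, composition with $\tau$ carries $\W_1$ onto $\W_2$. Hence $M_\nu\W_2\subset\W_2$, and $\nu$ is a phase by Lemma \ref{L:phase}. This proves item 3.

Finally, let $A_1=A_2$. By item 2 the multipliers form a group. The phases are the multipliers which are multiplication operators, and they form a normal subgroup. The composition operators form a complementary subgroup isomorphic to $\mathcal G(B)$.
\end{proof}

\begin{corollary}
A unitary operator sends every Parseval frame wavelet to a Parseval frame wavelet if and only if it has the form given in Theorem \ref{T:main}.
\end{corollary}
\begin{proof}
The wavelets are the Parseval frame wavelets of norm one. Apply Theorem \ref{T:main} and Lemma \ref{L:suff}.
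\end{proof}

\section{Integer and Non-Integer Dilations}

\subsection{Digit Expansions}

Let $B$ be an expansive integer matrix, and let $N=|\det B|$. We construct lattice conjugacies by comparing $\R^d$ with a model which depends only on $N$.

Let $\Sigma=\{0,\dots,N-1\}$. The model $\mathbb G_N$ is the set of sequences $(x_n)_{n\in\Z}$ in $\Sigma$ with $x_n=0$ for all sufficiently negative $n$. Its measure is the product of counting measure on the part $(x_n)_{n<0}$ and uniform Bernoulli measure on the part $(x_n)_{n\ge0}$. The dilation is the left shift, and two sequences lie in the same \emph{coset} if they agree for all $n\ge0$. For $N=2$ this is the setting of wavelets on the Cantor dyadic group \cite{La}.

Let $\pi:\R^d\to\T^d$ be the quotient map, and let $T$ be the endomorphism of $\T^d$ induced by $B$. Mihailescu \cite{Mi}, using the criterion of Hoffman and Rudolph \cite{HR}, proved that $T$ is a one-sided Bernoulli shift; see also \cite{Le}. We need more than this, since the isomorphism must also identify the backward orbits which converge to $0$. We therefore give a direct construction. Describing a real number by such a backward orbit is a device used by Dutkay, Han, Picioroaga, and Sun \cite{DHPS}.

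Let $p_0=0,p_1,\dots,p_{N-1}$ be the elements of $\ker T$. A Borel map $s:\T^d\to\R^d$ with $\pi s(\theta)=\theta$ determines inverse branches of $T$, namely
\[ \sigma_i(\theta)=\pi(B^{-1}s(\theta))+p_i,\qquad i\in\Sigma. \]
We call $s$ a \emph{regular lifting} if the following conditions hold.
\begin{enumerate}
\item[(a)] For some ball $V$ about $0$ we have $s(\pi\xi)=\xi$ on $V$, and $\sigma_0^m(\T^d)\subset\pi(V)$ for some $m$.
\item[(b)] For some closed set $\Delta\subset\T^d$ we have $s(\theta+\pi v)=s(\theta)+v$ whenever $\|v\|<\dist(\theta,\Delta)$.
\item[(c)] For this set $\Delta$ and some $\varepsilon>0$,
\[ \sum_{n\ge0}N^{-n}\,\#\{y\in\ker T^n:\dist(y,\Delta)\le\varepsilon\rho^n\}<1. \]
\end{enumerate}

\begin{lemma}\label{L:lifting}
Regular liftings exist.
\end{lemma}
\begin{proof}
Let $V_r$ be the open ball of radius $r$ about $0$. Choose $r_0$ so that $\pi$ is injective on $V_{2r_0}$, and choose $m$ with $Q\subset B^mV_{r_0}$. Fix $r\in(r_0,2r_0)$. For $\theta\in\T^d$, let $n(\theta)\le m$ be the least $n\ge0$ such that the coset $\theta$ meets $B^nV_r$. Let $s(\theta)$ be the lexicographically first point of this coset in $B^{n(\theta)}V_r$. Then $n(\sigma_0\theta)\le\max(n(\theta)-1,0)$, which gives (a) with $V=V_r$. The lexicographic order is translation invariant, so (b) holds with
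\[ \Delta=\Delta_r=\pi\Big(\bigcup_{n=0}^mB^n(\partial V_r)\Big). \]

It remains to choose $r$. Suppose that $\dist(y,\Delta_r)\le\delta\le1$. Then
\[ \big|\,\|B^{-n}\xi\|-r\,\big|\le\delta \]
for some $n\le m$ and some point $\xi$ of the coset $y$ which lies in a fixed bounded set. The number of possible pairs $(n,\xi)$ is bounded independently of $y$. So for each $y$, the values of $r$ in question form a set of measure at most $C\delta$, with $C$ independent of $y$. Since $\#\ker T^n=N^n$, the integral over $r\in(r_0,2r_0)$ of the sum in (c) is at most $C\varepsilon/(1-\rho)$ for $\varepsilon\le1$. If $\varepsilon$ is small this is less than $r_0$, and (c) holds for some $r$.
\end{proof}

Fix a regular lifting. The \emph{digit} $\omega(\theta)$ is the unique $i\in\Sigma$ with $\theta=\sigma_i(T\theta)$. Define
\[ \kappa:\T^d\to\Sigma^{\{0,1,\dots\}}:\theta\mapsto(\omega(T^n\theta))_{n\ge0}. \]
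The set $T^{-1}S$ is the disjoint union of the sets $\sigma_i(S)$, which are translates of one another. So $|\sigma_i(S)|=|S|/N$, and $\kappa$ carries Haar measure to uniform Bernoulli measure. The proof of the next lemma is a form of coupling from the past \cite{PW}.

\begin{lemma}\label{L:generator}
For almost every sequence $w$, the fiber $\kappa^{-1}(w)$ has at most one point.
\end{lemma}
\begin{proof}
Given a word $(u_1,\dots,u_n)$ in $\Sigma$, put $y_0=0$ and $y_l=\sigma_{u_l}(y_{l-1})$. Call the word \emph{good} if $\dist(y_l,\Delta)>\varepsilon\rho^l$ for $0\le l\le n$. For a uniformly random word, $y_l$ is uniformly distributed on $\ker T^l$. By (c), there is $p>0$ such that for every $n$ the proportion of good words is at least $p$.

By (b), if $\|v\|\le\varepsilon$ and the word is good, then induction on $l$ gives
\[ \sigma_{u_l}\cdots\sigma_{u_1}(\pi v)=y_l+\pi(B^{-l}v),\qquad l\le n. \]
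By (a), there is $q$ such that $\sigma_0^q(\T^d)\subset\pi(V_\varepsilon)$. Let $C_n$ be the set of sequences $w$ such that $(w_{n-1},\dots,w_0)$ is good and $w_n=\dots=w_{n+q-1}=0$. Then $C_n$ has measure at least $pN^{-q}$. For $w\in C_n$, the set
\[ \kappa^{-1}(w)\subset\sigma_{w_0}\cdots\sigma_{w_{n+q-1}}(\T^d) \]
has diameter at most $2\varepsilon\rho^n$. So every $w$ in the set $C=\limsup C_n$ has at most one preimage, and $C$ has positive measure.

By ergodicity of the shift, almost every $w$ has a shift $w'=(w_n,w_{n+1},\dots)$ which lies in $C$. Since $\kappa^{-1}(w)=\sigma_{w_0}\cdots\sigma_{w_{n-1}}(\kappa^{-1}(w'))$, the lemma follows.
\end{proof}

\begin{proposition}\label{P:model}
For a regular lifting, the expansion
\[ c(\xi)=(\omega(\pi B^n\xi))_{n\in\Z} \]
is a measure preserving Borel bijection between invariant conull subsets of $\R^d$ and $\mathbb G_N$. It carries $B$ to the shift and maps cosets onto cosets.
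\end{proposition}
\begin{proof}
By (a), $\omega(\pi\eta)=0$ whenever $B\eta\in V$. Hence $c(\xi)\in\mathbb G_N$. Clearly $c$ carries $B$ to the shift, and the nonnegative part of $c(\xi)$ is $\kappa(\pi\xi)$.

Fix $\theta\in\T^d$. We show that taking the negative part of $c(\xi)$ is a bijection from the coset $\theta$ onto the finitely supported sequences $(x_n)_{n<0}$. Given such a sequence, put $\theta_0=\theta$ and $\theta_{-n}=\sigma_{x_{-n}}(\theta_{-n+1})$. A point $\xi$ of the coset has these digits if and only if $\pi B^{-n}\xi=\theta_{-n}$ for all $n\ge0$. There is at most one such $\xi$, since $B^{-n}(\xi-\xi')\in\Z^d$ for all $n\ge0$ forces $\xi=\xi'$. On the other hand, by (a) there are $n_0$ and $\eta\in V$ such that $\theta_{-n}=\pi(B^{n_0-n}\eta)$ for all $n\ge n_0$. Applying $T$ extends this to $0\le n<n_0$, so $\xi=B^{n_0}\eta$ has the required digits.

By Lemma \ref{L:generator}, $\kappa$ is a measure preserving Borel bijection from $\kappa^{-1}(W)$ onto some conull set $W$. Removing a further null set, we may assume that a sequence lies in $W$ if and only if its shift does. Then $c$ is a bijection from $\pi^{-1}\kappa^{-1}(W)$ onto the set of sequences whose nonnegative part lies in $W$. It preserves measure, because Lebesgue measure is the integral over $\T^d$ of the counting measures on the cosets.
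\end{proof}

\begin{proof}[\bf{PROOF of Theorem 2.}]
Suppose that $A_2$ is an integer matrix and $|\det A_1|=|\det A_2|=N$. Lemma \ref{L:lifting} and Proposition \ref{P:model} provide expansions $c_i$ of $\R^{d_i}$ with values in the same space $\mathbb G_N$. Then $c_1^{-1}c_2$ is a lattice conjugacy, and the matrices are wavelet equivalent by Theorem \ref{T:main}.

Conversely, if they are wavelet equivalent, then Theorem \ref{T:main} provides a lattice conjugacy $\tau$. It preserves measure and intertwines the dilations, so $b_1=b_2$. Since $B_1$ maps cosets into cosets, so does $B_2=\tau^{-1}B_1\tau$. Thus $B_2$ has integer entries. This proves item 1.

A lattice conjugacy induces an isomorphism of the groups $\mathcal G$. So for item 2 we may assume that $d=1$, $B=N$, and $\rho=1/N$. For $0<t<1$, let $s_t$ be the lifting with values in $I_t=[-t,1-t)$. Conditions (a) and (b) hold, with $\Delta=\{\pi(-t)\}$. The integral over $t$ of the sum in (c) is at most $2\varepsilon/(1-\rho)$. Letting $\varepsilon\to0$, we see that $s_t$ is regular for almost every $t$.

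Since $N^{-1}I_t\subset I_t$, the corresponding expansion $c_t$ maps $I_t$ onto the set of sequences with zero negative part, modulo null sets. Fix one regular value $t_0$. Then $c_t^{-1}c_{t_0}$ belongs to $\mathcal G(N)$ and maps $I_{t_0}$ onto $I_t$. Different regular values of $t$ therefore give different elements.
\end{proof}

\subsection{Rigidity}

\begin{proof}[\bf{PROOF of Theorem 3.}]
Write $a(\gamma,\xi)=\tau(\xi+\gamma)-\tau(\xi)$. If $\gamma\in B_2^{-j}\Z^{d_2}$, then $a(\gamma,\xi)\in B_1^{-j}\Z^{d_1}$. So for such $\gamma$ and for $k\in\Z^{d_2}$,
\begin{equation}\label{E:square}
a(k,\xi+\gamma)-a(k,\xi)=a(\gamma,\xi+k)-a(\gamma,\xi)\in B_1^{-j}\Z^{d_1}.
\end{equation}

Suppose that $a(k,\cdot)$ takes the values $n_1,n_2\in\Z^{d_1}$ on sets $K_1,K_2$ of finite positive measure. The function $\gamma\mapsto|(K_1+\gamma)\cap K_2|$ is continuous and not identically zero, so it is positive on some ball. This ball meets $B_2^{-j}\Z^{d_2}$ for all $j\ge j_0$, say. By \eqref{E:square}, the vectors $B_1^j(n_2-n_1)$ with $j\ge j_0$ all lie in $\Z^{d_1}$. They generate a subgroup $\Lambda$ with $B_1\Lambda\subset\Lambda$, whence $n_1=n_2$.

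Thus $a(k,\cdot)$ is a.e.\ constant for every $k\in\Z^{d_2}$. By dilation and addition, $a(\gamma,\cdot)$ is a.e.\ constant for every $\gamma$ in the dense group $\sum_jB_2^j\Z^{d_2}$. For arbitrary $\eta\in\R^{d_2}$, the equality in \eqref{E:square}, with $\eta$ in place of $k$, shows that $a(\eta,\cdot)$ is a.e.\ invariant under this dense group. Hence it is a.e.\ equal to a constant $C\eta$. The map $C$ is additive and measurable, so it is linear. By Fubini's theorem, $\tau(\xi)=C\xi+\xi_0$ a.e.

Since $\tau$ maps cosets bijectively onto cosets, $C$ maps $\Z^{d_2}$ bijectively onto $\Z^{d_1}$. So $d_1=d_2$ and $C\in GL_{d_1}(\Z)$. Finally, $\tau B_2=B_1\tau$ gives $CB_2=B_1C$ and $B_1\xi_0=\xi_0$, so that $\xi_0=0$.
\end{proof}

\begin{corollary}
Let $a_1$ and $a_2$ be real numbers of modulus greater than one.
\begin{enumerate}
\item They are wavelet equivalent if and only if $a_1=a_2$, or $a_1=-a_2\in\Z$.
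\item The wavelet multipliers for $a_1$ are all of the form $f\mapsto\nu\cdot f(\pm\,\cdot)$ if and only if $a_1\notin\Z$.
\end{enumerate}
\end{corollary}
\begin{proof}
A nonzero subgroup of $\Z$ is mapped into itself by $a_1$ only if $a_1$ is an integer. Now combine Theorems \ref{T:main}, \ref{T:integer}, and \ref{T:rigid}.
\end{proof}

\subsection{Examples}

\noindent{\bf Example 1.}
Take $B=2$ on the line. The sets
\[ E_t=2I_t\setminus I_t=[-2t,-t)\cup[1-t,2-2t),\qquad0<t<1, \]
are wavelet sets. For almost every pair $(t,t')$, composition with $c_t^{-1}c_{t'}$ is a wavelet multiplier which commutes with the dilation and sends $\chi_{E_t}$ to $\chi_{E_{t'}}$. When $t'\ne t$ and $t'\ne1-t$, no Fourier multiplier can do this, even after a reflection.

The Shannon value $t=\frac12$ is not regular. In that case $\xi$ and $-\xi$ have the same digits for almost every $\xi$. Thus condition (c) cannot be dropped from Proposition \ref{P:model}.

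\medskip
\noindent{\bf Example 2.}
The dilations $2$ and $-2$ on the line and the quincunx matrix $\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)$ in the plane are all wavelet equivalent. So are $2I$ in the plane and $4$ on the line. On the other hand, $\frac32$ and $-\frac32$ are not wavelet equivalent.

\medskip
We do not claim that the equivalences of Theorem \ref{T:integer} preserve smoothness or compact support. They do preserve the Hilbert space structure of wavelet theory, as our last result shows.

\begin{proposition}
Let $A_1$ and $A_2$ be expansive integer matrices with $|\det A_1|=|\det A_2|$. There is a single unitary operator which, for every $L$, carries the $L$-tuples generating Bessel sequences, frames, Riesz bases, or orthonormal bases for $A_1$ onto the corresponding $L$-tuples for $A_2$, with the same bounds. It also carries the multiresolution analyses for $A_1$ onto those for $A_2$.
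\end{proposition}
\begin{proof}
Let $\tau$ be a lattice conjugacy, and let $Uf=f\circ\tau$. Then $UD=DU$, and $\tau$ induces a measure preserving isomorphism $\bar\tau:\T^{d_2}\to\T^{d_1}$. The bracket $[h,f]=\sum_kh(\cdot+k)\overline{f(\cdot+k)}$ satisfies
\[ [Uh,Uf]=[h,f]\circ\bar\tau, \]
and its Fourier coefficients are the numbers $\langle h,e_kf\rangle$. Let $Y:l^2(\Z^{d_1})\to l^2(\Z^{d_2})$ be the unitary operator which corresponds, through Fourier series, to composition with $\bar\tau$. Then $X(Uf)$ is a Bessel sequence if and only if $X(f)$ is, and in that case
\[ \Theta_{Uf}\,U=(I\otimes Y)\,\Theta_f. \]
So the analysis operators of corresponding $L$-tuples are unitarily equivalent, which proves the first statement.

For the second, a scaling function $\varphi$ satisfies $[\varphi,\varphi]=1$, and the core space which it generates is $\{m\varphi:m\in L^2(\T^{d_1})\}$. The operator $U$ preserves this normalization, carries this space onto the one generated by $U\varphi$, and intertwines the dilations. The same is true of $U^{-1}$.
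\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} M. Bownik and D. Speegle, \emph{The wavelet dimension function for real dilations and dilations admitting non-MSF wavelets}, Approximation Theory X, Vanderbilt University Press, 2002, 63--85.

\bibitem{CCMW} C. K. Chui, W. Czaja, M. Maggioni, and G. Weiss, \emph{Characterization of general tight wavelet frames with matrix dilations and tightness preserving oversampling}, J. Fourier Anal. Appl. \textbf{8} (2002), 173--200.

\bibitem{DH} X. Dai and W. Huang, \emph{Isomorphism in wavelets}, arXiv:1904.07139.

\bibitem{DHL} X. Dai, W. Huang, and Z. Li, \emph{Isomorphism in wavelets II}, preprint, 2019.

\bibitem{DL} X. Dai and D. R. Larson, \emph{Wandering vectors for unitary systems and orthogonal wavelets}, Mem. Amer. Math. Soc. \textbf{134} (1998), no. 640.

\bibitem{DLS} X. Dai, D. R. Larson, and D. M. Speegle, \emph{Wavelet sets in $\R^n$}, J. Fourier Anal. Appl. \textbf{3} (1997), 451--456.

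\bibitem{DHPS} D. E. Dutkay, D. Han, G. Picioroaga, and Q. Sun, \emph{Orthonormal dilations of Parseval wavelets}, Math. Ann. \textbf{341} (2008), 483--515.

\bibitem{GS} G. Garrig\'os and D. Speegle, \emph{Completeness in the set of wavelets}, Proc. Amer. Math. Soc. \textbf{128} (2000), 1157--1166.

\bibitem{HL00} D. Han and D. R. Larson, \emph{Frames, bases and group representations}, Mem. Amer. Math. Soc. \textbf{147} (2000), no. 697.

\bibitem{HL01} D. Han and D. R. Larson, \emph{Wandering vector multipliers for unitary groups}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3347--3370.

\bibitem{HR} C. Hoffman and D. Rudolph, \emph{Uniform endomorphisms which are isomorphic to a Bernoulli shift}, Ann. of Math. \textbf{156} (2002), 79--101.

\bibitem{ILP} E. J. Ionascu, D. R. Larson, and C. M. Pearcy, \emph{On the unitary systems affiliated with orthonormal wavelet theory in $n$-dimensions}, J. Funct. Anal. \textbf{157} (1998), 413--431.

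\bibitem{JS} G. Ji and K.-S. Saito, \emph{On wandering vector multipliers for unitary groups}, Proc. Amer. Math. Soc. \textbf{133} (2005), 3263--3269.

\bibitem{La} W. C. Lang, \emph{Orthogonal wavelets on the Cantor dyadic group}, SIAM J. Math. Anal. \textbf{27} (1996), 305--312.

\bibitem{Le} C. Leuridan, \emph{Linear toral endomorphisms, exactness, Bernoulliness and generators}, arXiv:2610.01642.

\bibitem{Mi} E. Mihailescu, \emph{Isomorphism classes for certain expanding maps and their group extensions}, arXiv:1102.2236.

\bibitem{PW} J. G. Propp and D. B. Wilson, \emph{Exact sampling with coupled Markov chains and applications to statistical mechanics}, Random Structures Algorithms \textbf{9} (1996), 223--252.

\bibitem{RZ} Z. Rzeszotnik and X. Zhang, \emph{Unitary operators preserving wavelets}, Proc. Amer. Math. Soc. \textbf{132} (2004), 1463--1471.

\bibitem{We} E. Weber, \emph{Orthogonal frames of translates}, Appl. Comput. Harmon. Anal. \textbf{17} (2004), 69--90.

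\bibitem{Wu} The Wutam Consortium, \emph{Basic properties of wavelets}, J. Fourier Anal. Appl. \textbf{4} (1998), 575--594.

\end{thebibliography}

\end{document}
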